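# Bounded modules and orbits of rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the syzygies of a bounded module over a finite-dimensional algebra follow an orbit of a rational map, and that this orbit is reversible if the algebra is selfinjective. Conversely every orbit occurs, and every reversible orbit occurs over a symmetric algebra. It follows that the Betti numbers of a bounded module are always periodic outside a set of density zero. In positive characteristic this set can be infinite. Over $\mathbb C$, its finiteness for all bounded modules is equivalent to the dynamical Mordell–Lang conjecture for rational maps.

AMS Subject classification: 16E05, 16G10, 13D07, 37P55.

## 1. Introduction

Let $K$ be an algebraically closed field. Algebras and modules are finite-dimensional over $K$, and modules are right modules. Let
$$\cdots\to P_2\to P_1\to P_0\to M\to 0$$
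be a minimal projective resolution over an algebra $\Lambda$, with syzygies $\Omega^n(M)$. The *Betti number* $\beta_n(M)$ is the number of indecomposable summands of $P_n$, and $M$ is *bounded* if these numbers are bounded. Erdmann [Er] calls a bounded non-periodic module over a selfinjective algebra a *criminal*. Our aim is to describe what the syzygies of a bounded module can do, and how much periodicity remains in general.

For group algebras over fields algebraic over $\mathbb F_p$, there are no criminals by a theorem of Alperin [Al]. The finite generation condition (Fg) also excludes them [EHSST]. Schulz [Sch] found the first criminals, and Gasharov and Peeva [GP] found commutative examples, disproving a conjecture of Eisenbud [Ei]. Erdmann [Er] determined which weakly symmetric special biserial algebras have a socle deformation with criminals. Her examples are band modules with $\Omega^2M(\lambda)\cong M(v\lambda)$. For certain Koszul algebras, Smith [Sm] and Mori [Mo] described syzygies by the automorphism of a point scheme in the sense of [ATV]. Recently Enomoto [En] found a twisted periodic algebra which is not periodic.

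In all these examples the Betti numbers are still periodic, so one may ask whether bounded Betti numbers are always eventually periodic. Bounded Betti sequences over selfinjective algebras are studied in [GZ], and related questions for commutative rings are discussed in [Av, §4.3].

We use the following terms. A *rational map* on $K^r$ is a tuple $\varphi=(g_1/h,\dots,g_r/h)$, where $g_1,\dots,g_r,h$ are polynomials. It is *defined* at $x$ if $h(x)\ne0$. An *orbit* is a sequence $(x_k)_{k\ge0}$ such that $\varphi$ is defined at each $x_k$ and $\varphi(x_k)=x_{k+1}$. The orbit is *reversible* if some rational map $\psi$ is defined at each $x_{k+1}$ and satisfies $\psi(x_{k+1})=x_k$. A *return set* of the orbit is a set $\{k: x_k\in Z\}$ with $Z\subseteq K^r$ Zariski closed.

**Theorem 1.1.** *Assume $K$ is uncountable, and let $M$ be a bounded module over an algebra $\Lambda$. There are integers $a\ge0$ and $d\ge1$, an orbit $(x_k)$ in some $K^r$, projective modules $F_0,F_1$ and a linear map $\pi:K^r\to\operatorname{Hom}_\Lambda(F_1,F_0)$ with the following properties.*

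*(a) The maps $\pi(x_k)$ all have the same rank, and the cokernel of $\pi(x_k)$ is the direct sum of $\Omega^{a+kd}(M)$ and a projective module.*

*(b) For every module $N$ and all $i\geq 1$ and $b\ge0$, the set $\{k:\dim\operatorname{Ext}^{a+kd+i}_\Lambda(M,N)\ge b\}$ is a return set of this orbit.*

*(c) If $\Lambda$ is selfinjective then the orbit is reversible.*

There is no further restriction on the dynamics.

**Theorem 1.2.** *Let $(x_k)$ be an orbit of a rational map $\varphi$ on $K^r$, and let $f$ be a polynomial on $K^r$. For positive integers $d,s$ put*
$$J_{d,s}=\{kd+s,\ kd+s+1\ :\ f(x_k)=0\}.$$
*Each of the following holds for suitable $d>s$.*

*(a) There are an algebra with radical cube zero and pairwise non-isomorphic modules $M(x)$ for $x\in K^r$, depending only on $\varphi$, such that $\beta_n(M(x_0))=1$ and $\Omega^{kd}M(x_0)\cong M(x_k)$ for all $n,k\geq0$.*

*(b) There are an algebra and a module $M$ with $\beta_n(M)=2$ for $n\in J_{d,s}$ and $\beta_n(M)=1$ otherwise.*

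*(c) If $K$ is uncountable, there are a commutative local algebra, a module $M$ with all Betti numbers equal to $2$, and a module $N$ of length two, such that for $n\ge1$ we have $\operatorname{Ext}^n(M,N)\ne0$ if and only if $n\in J_{d,s}$.*

*If the orbit is reversed by $\psi$, there are also symmetric algebras with these properties, except that in (a) the radical has fourth power zero and the data depend on $\varphi$ and $\psi$.*

For example, the map $\lambda\mapsto v\lambda$ of [Er] can be replaced, over a symmetric algebra, by the Hénon map $(x,y)\mapsto(y,y^2+c-x)$.

A set $J\subseteq\mathbb N$ has *density zero* if its upper Banach density is zero, that is, if $|J\cap I|/|I|\to0$ as the length of the interval $I$ tends to infinity. The next theorem says what becomes of Alperin's theorem for arbitrary algebras.

**Theorem 1.3.** *(a) Let $M$ be a bounded module over any $K$-algebra. There are $a\geq 0$ and $d\geq1$ such that, for every module $N$ and $1\le i\le d$, the sequence $k\mapsto\dim\operatorname{Ext}^{a+kd+i}(M,N)$ takes its minimum value outside a set of density zero. In particular the $P_n$ agree with a periodic sequence outside a set of density zero.*

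*(b) Let $K$ have characteristic $p>0$. Bounded modules over all $K$-algebras have eventually periodic Betti numbers if and only if $K$ is algebraic over $\mathbb F_p$. If it is not, there is a symmetric algebra of dimension $46$ with a module $M$ such that*
$$\beta_n(M)=\begin{cases}2& n=3p^j+1\text{ or }n=3p^j+2\text{ for some }j\ge0,\\ 1&\text{otherwise.}\end{cases}$$

*(c) For $K=\mathbb C$ the following are equivalent.*

1. *Every return set of every orbit is eventually periodic.*
2. *Over every algebra, $\dim\operatorname{Ext}^n(M,N)$ is eventually periodic whenever $M$ is bounded.*
3. *Over every algebra, bounded modules have eventually periodic Betti numbers.*
4. *Over every commutative local algebra, the set $\{n:\operatorname{Ext}^n(M,N)\neq0\}$ is eventually periodic whenever $M$ is bounded.*

*The four statements are also equivalent if one restricts to reversible orbits in 1, to selfinjective algebras in 2, and to symmetric algebras in 3 and 4.*

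Statement 1 is the dynamical Mordell–Lang conjecture for rational maps; see [BGT3] for background. The version for quasi-projective varieties is no more general. Indeed, a countable orbit over $\mathbb C$ lies in an affine chart, and one can choose a common denominator which vanishes at none of its points. The conjecture holds for étale endomorphisms [BGT1]. We do not decide it, so in characteristic zero our answer on eventual periodicity is the equivalence (c). Even the reversible case implies that complex sequences satisfying linear recurrences with polynomial coefficients have eventually periodic zero sets.

Several ideas come from earlier work. The complexes for Theorem 1.2(a) are quiver versions of those in [Sm, Mo], and we make them reversible by Bennett's method [Be]. The use of a module of length two in Theorem 1.2(c) is modelled on Jorgensen and Şega [JS], who produced isolated non-vanishing of Ext. The example in Theorem 1.3(b) uses Lech's recurrence [Le]. A similar contrast between the characteristics occurs for linear systems on surfaces [CS]. Lemma 4.4 is known [BGT2].

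Section 2 constructs the algebras, and Section 3 computes the resolutions and proves Theorem 1.2. The other two theorems are proved in Section 4. We leave open which orbits can occur when all $\Lambda$-modules have finite complexity.

## 2. The algebras

We break a rational map into steps which are given by bilinear equations. These equations will be the multiplication of the algebra.

### 2.1 Programs

We call the coordinates of $K^q$ *registers*. Let $U=K^{q+1}$ have basis $a_0,\dots,a_q$, and let $W=K^q$ have basis $w_1,\dots,w_q$. We identify a point $x\in K^q$ with $(1,x)\in U$.

**Definition 2.1.** A *step* is one of the following partially defined maps on $K^q$, together with the given bilinear map $\mu=\sum_l\mu_lw_l:U\times U\to W$.

* **(L)** An affine linear map $\theta$. Regard its components $\theta_l$ as linear forms on $U$, and put $\mu_l(u,u')=u_0u_l'-\theta_l(u)u_0'$.
* **(M)** Replace $x_m$ by $x_m+cx_ix_j$, where $c\in K$ and $i,j\ne m$. Put $\mu_m(u,u')=u_0u_m'-u_mu_0'-cu_iu_j'$.
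* **(I)** Replace $x_m$ by $x_m^{-1}$; this is defined if $x_m\neq0$. Put $\mu_m(u,u')=u_mu_m'-u_0u_0'$.

In (M) and (I) we put $\mu_l(u,u')=u_0u_l'-u_lu_0'$ for $l\ne m$. A step is *invertible* unless it has type (L) with $\theta$ not bijective. The inverse of an invertible step is a step.

**Lemma 2.2.** *Suppose a step takes $v$ to $v'$. Then $\mu(v,-)$ is surjective with kernel $Kv'$. If the step is invertible, then $\mu(-,v')$ is surjective with kernel $Kv$.*

*Proof.* Substitution gives $\mu(v,v')=0$. So it suffices to show that the maps are bijective on the span of $a_1,\dots,a_q$. On this space the matrix of $\mu(v,-)$ is the identity for (L), an elementary matrix for (M), and diagonal with entries $1$ and $v_m$ for (I). The matrix of $-\mu(-,v')$ is the linear part of $\theta$ for (L), an elementary matrix for (M), and diagonal with entries $1$ and $-v_m'$ for (I). $\Box$

**Definition 2.3.** A *program* is a list of $d\ge3$ steps, numbered $0,\dots,d-1$, whose last step is invertible of type (L). Step numbers are read modulo $d$. The program is *invertible* if all its steps are. A *run* is a sequence of points $(v_n)_{n\ge0}$ such that step $n$ takes $v_n$ to $v_{n+1}$. We write $v_{-1}$ for the point which the last step takes to $v_0$.

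A *program with a test* is a program with two marked steps $s-1$ and $s$, where $1\le s\le d-2$, which both invert the same register $m$. Its runs skip the marked steps. That is, for $n\equiv s$ we omit $v_n$ and require $v_{n+1}=v_{n-1}$. The entry $c_n$ of $v_{n-1}$ in register $m$ is the *test value*, and it is allowed to be zero.

**Lemma 2.4.** *Let $\varphi$, $(x_k)$ and $f$ be as in Theorem 1.2. There is a program with a run such that $v_{kd}=(x_k,0,\dots,0)$, and such that $f(x_k)$ is the entry of $v_{kd+s}$ in register $m$, for fixed $m$ and $1\le s<d$. There is also a program with a test, and a run, such that $c_{kd+s}=f(x_k)$. The programs depend only on $\varphi$ and $f$. If $\psi$ reverses the orbit, there are invertible such programs, depending only on $\varphi$, $\psi$ and $f$.*

*Proof.* Use two blocks $x,y$ of $r$ registers, and enough spare registers which start at zero. Steps of types (L) and (M) can write any polynomial in $x$ into a spare register, and they can be chosen invertible.

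Write $h(x)$ and the $g_i(x)$ into spare registers, and invert the register holding $h(x)$. Add the products $g_i(x)h(x)^{-1}$ to $y$. Then undo the steps on the spare registers, in reverse order. This takes $(x,y,0)$ to $(x,y+\varphi(x),0)$ whenever $h(x)\ne0$.

The program starts at $(x_k,0,0)$. It writes $f(x_k)$ into a spare register, tests it if a test is wanted, and undoes this computation. Next it passes to $(x_k,x_{k+1},0)$ as above. It then clears the first block by a step of type (L), and finally exchanges the two blocks. If $\psi$ is given, it clears the first block instead by subtracting $\psi(y)$ from it, which needs only invertible steps. We may add identity steps to ensure $d\geq3$ and $s\geq 1$. $\Box$

### 2.2 The algebra of a program

**Definition 2.5.** For a program without a test, let
$$A=\bigoplus_{n\in\mathbb Z/d}(Ke_n\oplus U_n\oplus W_n).$$
The $e_n$ are orthogonal idempotents. The space $U_n=e_nU_ne_{n+1}$ is a copy of $U$ in degree $1$, and $W_n=e_nW_ne_{n+2}$ is a copy of $W$ in degree $2$. The product $U_n\times U_{n+1}\to W_n$ is the bilinear map of step $n$. Products of degree greater than $2$ are zero.

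For a program with a test we add five basis elements. They are a further orthogonal idempotent $e$ and
$$\alpha\in e_sAe,\quad \alpha'\in eAe_{s+1}\quad\text{of degree }\tfrac12,\qquad \gamma\in e_{s-1}Ae,\quad\gamma'\in eAe_{s+2}\quad\text{of degree }\tfrac32 .$$
Their products are
$$\alpha\alpha'=a_m\in U_s,\qquad u\alpha=u_m\gamma\quad(u\in U_{s-1}),\qquad \alpha'u=u_m\gamma'\quad(u\in U_{s+1}),$$
$$\gamma\alpha'=w_m\in W_{s-1},\qquad \alpha\gamma'=w_m\in W_s .$$
All other products of $\alpha,\alpha',\gamma,\gamma'$ with elements of positive degree are zero.

Associativity needs checking only for composable triples of elements of positive degree whose total degree is at most $2$. For $u\alpha\alpha'$ and $\alpha\alpha'u$ it follows from the identities $\mu(u,a_m)=u_mw_m=\mu(a_m,u)$ for a step (I). The only other triple is $\alpha'u\alpha$ when $d=3$, and both bracketings give zero.

Let $D=\operatorname{Hom}_K(-,K)$. The trivial extension $T(A)=A\ltimes DA$ is a symmetric algebra. If there is no test, then $A$ has radical cube zero, and the radical of $T(A)$ has fourth power zero.

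**Remark 2.6.** Let $C$ be a complex of projective modules over any algebra $A$. As complexes of vector spaces,
$$C\otimes_AT(A)\cong C\oplus D\operatorname{Hom}_A(C,A).$$
So $C\otimes_AT(A)$ is exact wherever both $C$ and $\operatorname{Hom}_A(C,A)$ are exact.

## 3. The modules of a run

Fix a run. If there is no test, put $C_n=e_nA$ for $n\ge0$, and let $C_{n+1}\to C_n$ be left multiplication by $v_n\in U_n$.

If there is a test, we modify this around each $n\equiv s$. Write $v=v_{n-1}=v_{n+1}$, $c=c_n$ and $\bar v=v-ca_m$. The part $C_{n+2}\to C_{n+1}\to C_n\to C_{n-1}$ is then
$$e_{s+2}A\xrightarrow{\begin{pmatrix}v\\ \gamma'\end{pmatrix}}e_{s+1}A\oplus eA\xrightarrow{\begin{pmatrix}\bar v&\alpha\\ \alpha'&-ce\end{pmatrix}}e_sA\oplus eA\xrightarrow{\begin{pmatrix}v&\gamma\end{pmatrix}}e_{s-1}A .\tag{1}$$

**Proposition 3.1.** *$C$ is a complex, and it is exact at $C_n$ for all $n\ge1$. If the program is invertible, the same holds for $C\otimes_AT(A)$.*

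*Proof.* Give the generator $e_n$ of $C_n$ degree $n$, and give both generators $e$ in (1) degree $n+\frac12$. All maps then preserve degrees, so we consider one degree at a time.

In degree $0$ only $C_0$ contributes. In degree $1$ we have the injective map $Ke_1\to U_0$. If $n\ge0$ and step $n$ is not marked, the part of degree $n+2$ is
$$0\to Ke_{n+2}\xrightarrow{v_{n+1}}U_{n+1}\xrightarrow{\mu(v_n,-)}W_n\to0,$$
which is exact by Lemma 2.2.

For each $n\equiv s$ three degrees remain. We use $\mu(v,\bar v)=\mu(\bar v,v)=-w_m$, and $\mu(v,a_l)=\mu(\bar v,a_l)=w_l$ for $l\ne0,m$.

*Degree $n+\frac12$.* We have $Ke\to K\alpha\oplus Ke\to K\gamma$. The first map sends $e$ to $(\alpha,-ce)$. The second sends $\alpha$ to $c\gamma$ and $e$ to $\gamma$.

*Degree $n+1$.* We have $Ke_{s+1}\oplus K\alpha'\to U_s\oplus K\alpha'\to W_{s-1}$, of dimensions $2$, $q+2$, $q$. The maps are
$$e_{s+1}\mapsto(\bar v,\alpha'),\quad \alpha'\mapsto(a_m,-c\alpha'),\qquad (u,y\alpha')\mapsto\mu(v,u)+yw_m .$$

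*Degree $n+2$.* We have $Ke_{s+2}\to U_{s+1}\oplus K\gamma'\to W_s\oplus K\gamma'$, of dimensions $1$, $q+2$, $q+1$. The maps are
$$e_{s+2}\mapsto(v,\gamma'),\qquad (u,y\gamma')\mapsto\big(\mu(\bar v,u)+yw_m,\ (u_m-cy)\gamma'\big).$$

In each case, and for every value of $c$, the composite is zero, the first map is injective and the second is surjective. Comparing dimensions gives exactness.

Now let the program be invertible. The complex $\operatorname{Hom}_A(C,A)$ splits into degrees in the same way. An unmarked step $n\ge0$ contributes
$$0\to Ke_n\xrightarrow{v_n}U_n\xrightarrow{\mu(-,v_{n+1})}W_n\to0$$
in positions $n,n+1,n+2$, and this is exact by Lemma 2.2. Step $-1$ contributes the surjection $\mu(-,v_0)$ from position $0$ to position $1$. The bilinear map of a step (I) is symmetric up to the signs of the $w_l$ with $l\ne m$. So each test contributes the three exact sequences above, up to these signs, with $\alpha,\gamma$ and $\alpha',\gamma'$ interchanged. All other terms lie in position $0$. Remark 2.6 completes the proof. $\Box$

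### 3.1 Parts (a) and (b) of Theorem 1.2

Take a program and a run from Lemma 2.4. Let $\Lambda=A$, or $\Lambda=T(A)$ in the reversible case. By Proposition 3.1, $C\otimes_A\Lambda$ is a projective resolution of a module $M$.

For (a), take $f=1$ and use no test. For $x\in K^r$ let $M(x)=e_0\Lambda/v\Lambda$, where $v=(1,x,0,\dots,0)\in U_0$. All maps in the resolution lie in the radical, so it is minimal. Hence $M=M(x_0)$ has all Betti numbers equal to $1$, and $\Omega^{kd}(M)\cong M(x_k)$.

An isomorphism $M(x)\to M(x')$ lifts to an automorphism of $e_0\Lambda$. This acts as a scalar on $e_0\operatorname{rad}\Lambda/e_0\operatorname{rad}^2\Lambda$, a space which contains $U_0$. So the vectors $(1,x,0,\dots,0)$ and $(1,x',0,\dots,0)$ are proportional, and $x=x'$.

For (b), use the program with a test. As $\Lambda$ is basic, $\beta_n(M)$ is the dimension of the $n$-th homology of $C\otimes_A(\Lambda/\operatorname{rad}\Lambda)$. The only matrix entries which survive in this complex are the entries $-ce$ in (1). For $n=kd+s$ we have $c=f(x_k)$. The two copies of $e\Lambda$ therefore cancel if $f(x_k)\ne0$, and both remain if $f(x_k)=0$. $\Box$

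**Example 3.2.** Let $K$ have characteristic $p$, and let $t\in K$ be transcendental over $\mathbb F_p$. Take $q=2$ and $d=3$. Steps $0$ and $1$ form a test of the second register, and step $2$ is the invertible affine map
$$(y,z)\mapsto\big(ty,\ (1+t)z+y+t\big).$$
Then $\dim A=3(1+3+2)+5=23$, so $T(A)$ has dimension $46$. The run starting at $(1,-1)$ has
$$v_{3k}=\big(t^k,\ (1+t)^k-t^k-1\big).$$
The second entry is zero precisely when $k$ is a power of $p$. So the resulting $T(A)$-module has the Betti numbers stated in Theorem 1.3(b). In particular it is bounded, but its Poincaré series is not rational.

### 3.2 The commutative case

We prove Theorem 1.2(c), using the program without a test. The idea is to replace arrows by $2\times2$ matrices of commuting variables.

Let $V=\bigoplus_{n\in\mathbb Z/d}V_n$, where $V_n=U_n\otimes K^{2\times2}$. For $u\in U_n$ let $X(u)$ be the matrix with entries $u\otimes E_{ij}$, where the $E_{ij}$ are the matrix units. Let $I_n$ be the kernel of the multiplication $U_n\otimes U_{n+1}\to W_n$. Define $R_2$ to be the quotient of the symmetric square $S^2V$ by the span of the entries of all matrices $\sum X(u)X(u')$ with $\sum u\otimes u'\in I_n$.

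**Lemma 3.3.** *The kernel of $X(v_n):V^2\to R_2^2$ is spanned by the two columns of $X(v_{n+1})$. If step $n$ is invertible, the kernel of right multiplication by $X(v_{n+1})$ on row vectors is spanned by the two rows of $X(v_n)$.*

*Proof.* The space $R_2$ is a direct sum of components indexed by unordered pairs $\{n,n'\}$. So we may consider a column $y$ in the kernel with entries in a single $V_{n'}$. Write $y_j=\sum_{h,l}u_{jhl}\otimes E_{hl}$. Note that $n+1\not\equiv n-1$, since $d\geq3$.

If $n'\ne n\pm1$, there are no relations in this component. The matrix $X(v_n)$ has non-zero determinant in the polynomial ring on $V$, so $y=0$.

If $n'=n+1$, the $i$-th entry of $X(v_n)y$ is
$$\sum_{j,h,l}(v_n\otimes u_{jhl})\otimes E_{ij}\otimes E_{hl}.$$
The relations are spanned by the elements $\rho\otimes\sum_jE_{i'j}\otimes E_{jl}$ with $\rho\in I_n$. Comparing coefficients gives $u_{jhl}=0$ for $j\ne h$, and $u_{11l}=u_{22l}$ with $v_n\otimes u_{11l}\in I_n$. By Lemma 2.2, $u_{11l}\in Kv_{n+1}$. So $y$ is a combination of the columns of $X(v_{n+1})$, and these columns do lie in the kernel.

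If $n'=n-1$, the $i$-th entry involves only tensors $E_{hl}\otimes E_{ij}$ whose third index is $i$. Every non-zero relation involves both values of the third index. So $y=0$.

The proof for rows is symmetric. $\Box$

The image of $X(v_n)$ in $R_2^2$ therefore has codimension $2b$, where $b=\dim R_2-\dim V+1$. Take a space $V'$ of dimension $b$ and a bilinear map $\omega:V\times V'\to R_2$. Define a commutative local algebra
$$R=K\oplus R_1\oplus R_2,\qquad R_1=V\oplus V',$$
with radical cube zero. The product is the given one on $V\times V$, it is $\omega$ on $V\times V'$, and it is zero on $V'\times V'$.

The four entries of $X(v_n)$ are linearly independent. As $\omega$ varies, $X(v_n)$ therefore induces every linear map $(V')^2\to R_2^2$. So $X(v_n):R_1^2\to R_2^2$ is surjective for all $\omega$ in a non-empty Zariski open set. For such $\omega$ the complex
$$0\to K^2\xrightarrow{X(v_{n+1})}R_1^2\xrightarrow{X(v_n)}R_2^2\to0$$
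is exact, by dimensions. If the program is invertible, the same argument applies to the sequences of row vectors, for all $n\ge-1$. Since $K$ is uncountable, some $\omega$ satisfies all these countably many conditions.

The matrices $X(v_n)$ now form a minimal free resolution of a module $M$ over $R$, with all Betti numbers $2$. In the reversible case they also form one over the commutative local symmetric algebra $T(R)$, by Remark 2.6.

Let $m$ and $s$ be as in Lemma 2.4. Define linear forms $\ell_n$ on $U_n$ by $\ell_s(u)=u_m$, and $\ell_n(u)=u_0$ for $n\not\equiv s$. Let $N=K[\epsilon]/(\epsilon^2)$. There is an algebra homomorphism $R\to N$ which sends $X(u)$ to $\ell_n(u)\epsilon$ times the identity matrix for $u\in U_n$, and which kills $V'$ and $R_2$. This makes $N$ a module over $R$ and over $T(R)$.

The groups $\operatorname{Ext}^n(M,N)$ are the cohomology of a complex with terms $N^2$ and maps $\ell_n(v_n)\epsilon$. It is exact in position $n\ge1$ precisely when $\ell_{n-1}(v_{n-1})$ and $\ell_n(v_n)$ are both non-zero. This means $n\notin J_{d,s}$. $\Box$

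## 4. The proofs of Theorems 1.1 and 1.3

Let $M$ be a bounded $\Lambda$-module. By Example 3.2, the terms of its minimal resolution need not be eventually periodic. We first show that this can be repaired by adding contractible complexes.

### 4.1 A resolution with periodic terms

Fix a module $N$, and let $X$ run through the variety of $\Lambda$-module structures on a fixed vector space. The bar resolution computes $\operatorname{Ext}^*(X,N)$ by a complex with terms $\operatorname{Hom}_K(X\otimes\Lambda^{\otimes n},N)$, whose differentials are polynomial in $X$. Hence
$$\dim\operatorname{Ext}^n(X,N)=\kappa_n-\rho_n(X)-\rho_{n-1}(X).\tag{2}$$
Here $\kappa_n$ is constant, $\rho_{-1}=0$, and the rank $\rho_n$ is lower semicontinuous.

**Proposition 4.1.** *There are $a\ge0$, an even $d\geq2$, and a projective resolution $(F_n,\partial_n)$ with $F_{n+d}=F_n$ for all $n\ge0$, such that the cokernel of $\partial_{n+1}:F_{n+1}\to F_n$ is the direct sum of $\Omega^{a+n}(M)$ and a projective module.*

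*Proof.* Let $b_n(X)$ be the vector of the numbers $\dim\operatorname{Ext}^n(X,S)$, where $S$ runs through the simple modules. It lists the multiplicities of the indecomposable projectives in the $n$-th term of the minimal resolution of $X$. We compare vectors componentwise.

Choose a basis for each $\Omega^j(M)$. This gives a set of points in a finite union of module varieties. Let $Y_1,\dots,Y_l$ be the irreducible components of its closure. By (2), the function $b_n$ has a minimum $b_n(Y_i)$ on $Y_i$, which it takes on a dense open subset.

Fix $i$ and $m$. The chosen points in $Y_i$ are dense in $Y_i$. So some $\Omega^j(M)\in Y_i$ satisfies $b_n(\Omega^jM)=b_n(Y_i)$ for all $n\le m$. If $\Omega^{j+1}(M)\in Y_{i'}$, then
$$b_{n+1}(Y_i)=b_n(\Omega^{j+1}M)\ge b_n(Y_{i'})\qquad(n<m).$$
Some $i'$ occurs for infinitely many $m$, and for this $i'$ the inequality holds for all $n$.

The resulting map $i\mapsto i'$ has a cycle. Hence for some component $Y$ and some $d$, which we may take to be even, we have $b_{n+d}(Y)\ge b_n(Y)$ for all $n$. These vectors are bounded, so equality holds for large $n$.

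Take a syzygy $X\in Y$ of $M$. By (2) there are vectors $y_n\ge0$, with $y_{-1}=0$, such that
$$b_n(X)=b_n(Y)+y_n+y_{n-1}.$$
As $X$ is bounded, there is an integer vector $c$ with $y_n\le c$ for all $n$. Let $Q_n$ be projective with multiplicity vector $c-y_n$. For each $n\geq0$, add the complex $Q_n\xrightarrow{1}Q_n$ in positions $n+1,n$ to the minimal resolution of $X$. For $n\geq1$ the new $n$-th term has multiplicity vector $b_n(Y)+2c$. Now discard enough initial terms and renumber. $\Box$

Let $Z_n\subseteq F_n$ be the image of $\partial_{n+1}$, so that for $n\ge1$ we have exact sequences
$$0\to Z_n\to F_n\to Z_{n-1}\to0.\tag{3}$$
Put $\delta_n=\dim\operatorname{Hom}(F_{n+1},Z_n)$ and $\varepsilon_n=\dim\operatorname{Hom}(Z_{n-1},F_{n-1})$.

**Lemma 4.2.** *The numbers $\dim Z_n$ and $\delta_n$ have period $d$. If $\Lambda$ is selfinjective, then so do the $\varepsilon_n$, and $\sum_{n=1}^d\varepsilon_n=\sum_{n=1}^d\delta_n$.*

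*Proof.* Since $d$ is even, (3) shows that $[Z_{n+d}]-[Z_n]$ is an alternating sum of $[F_{n+1}],\dots,[F_{n+d}]$ in the Grothendieck group. This is unchanged when $n$ is replaced by $n+d$. The $Z_n$ have bounded dimension, so the difference is zero. Now $\operatorname{Hom}(F_{n+1},-)$ is exact, and so is $\operatorname{Hom}(-,F_{n-1})$ if $\Lambda$ is selfinjective. This gives the periodicity.

Let $\Lambda$ be selfinjective, and put $g_n=\dim\operatorname{End}(Z_n)-\dim\operatorname{Ext}^1(Z_n,Z_n)$. Applying $\operatorname{Hom}(Z_n,-)$ and $\operatorname{Hom}(-,Z_{n-1})$ to (3) gives
$$\varepsilon_{n+1}=g_n+\dim\operatorname{Hom}(Z_n,Z_{n-1}),\qquad\delta_{n-1}=g_{n-1}+\dim\operatorname{Hom}(Z_n,Z_{n-1}).$$
So the periodic sequence $\varepsilon_{n+1}-\delta_{n-1}=g_n-g_{n-1}$ has bounded partial sums. Its sum over a period is therefore zero. $\Box$

### 4.2 Computing the next differential rationally

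Assume now that $K$ is uncountable. Choose bases of the spaces $\operatorname{Hom}(F_i,F_j)$, depending only on $i$ and $j$ modulo $d$. Let $K_0\subset K$ be a countable subfield over which $\partial_1$ and all composition maps are defined.

Say that $\partial:F_n\to F_{n-1}$ has *type $n$* if $\partial=g\partial_ng'$ for automorphisms $g,g'$. Two surjections from a projective module onto the same module differ by an automorphism of the projective. Hence if $\partial$ has type $n$, there are maps $F_{n+1}\to F_n$ with image $\ker\partial$, and they all have type $n+1$.

**Lemma 4.3.** *There are a vector space of "states" $z$ with a linear projection onto $\operatorname{Hom}(F_1,F_0)$, a vector space of "parameters" $u$, a rational map $\Phi(z,u)$ with values in the states, and finitely many polynomials $G_j(z,u)$, all defined over $K_0$, such that the following hold whenever the projection of $z$ has type $kd+1$.*

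*(i) For some $j$, the polynomial $G_j(z,-)$ is not zero.*

*(ii) If some $G_j(z,u)\ne0$, then $\Phi(z,u)$ is defined and its projection has type $(k+1)d+1$.*

*If $\Lambda$ is selfinjective, there is also a rational map $\Psi$ such that in (ii), $\Psi(\Phi(z,u),u)$ is defined and equal to $z$.*

*Proof.* Let $L:V\to V'$ be a linear map with kernel of dimension $\delta$. One can choose linear maps $\xi:V\to K^\delta$ and $\eta:V'\to K^{\dim V-\delta}$ with $\det(\xi,\eta L)\ne0$. Then $\ker\eta L=\ker L$, and the unique element of $\ker L$ with $\xi$-value $w$ is
$$(\xi,\eta L)^{-1}(w,0).\tag{4}$$
This expression is rational in $L,\xi,\eta,w$, with denominator $\det(\xi,\eta L)$.

Suppose first that $\Lambda$ is selfinjective. By Lemma 4.2 there are integers $m_n\ge\delta_n$, of period $d$, with $m_{n+1}=m_n-\delta_n+\varepsilon_n$. A state at time $n$ is a pair $(\partial,w)$ with $\partial\in\operatorname{Hom}(F_n,F_{n-1})$ and
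$$w=(w',w'')\in K^{\delta_n}\times K^{m_n-\delta_n}.$$
The vector $w$ stores the information which is needed to go backwards.

The parameters at time $n$ are $\xi,\eta,v,\xi',\eta'$, used as follows. Let $L$ be composition with $\partial$ on $\operatorname{Hom}(F_{n+1},F_n)$. Take $\xi,\eta$ of the sizes above for $\delta=\delta_n$, take $v\in K^{\delta_n}$, and put
$$\partial'=(\xi,\eta L)^{-1}(w'+v,0).$$
Let $L'$ be composition with $\partial'$ on $\operatorname{Hom}(F_n,F_{n-1})$, and take $\xi',\eta'$ of the corresponding sizes for $\delta=\varepsilon_n$. The state at time $n+1$ is $\big(\partial',(w'',\xi'\partial)\big)$.

Call the parameters *good* if
$$\det(\xi,\eta L)\ne0,\qquad \operatorname{rank}\partial'\ge\dim Z_n,\qquad\det(\xi',\eta'L')\ne0 .$$
This is an open condition on the state and the parameters. Both this condition and the formulas are defined over $K_0$, and they depend only on $n$ modulo $d$.

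Suppose $\partial$ has type $n$. Then $\ker L=\operatorname{Hom}(F_{n+1},\ker\partial)$ has dimension $\delta_n$. Choose $\xi,\eta$ satisfying the first condition, and then choose $v$ so that $\partial'$ has image $\ker\partial$. Now $\ker L'\cong\operatorname{Hom}(Z_{n-1},F_{n-1})$ has dimension $\varepsilon_n$, so we can choose $\xi',\eta'$ as well. Thus good parameters exist.

For any good parameters, $\partial'$ has image $\ker\partial$ and so has type $n+1$. Moreover $\partial\in\ker L'$, so (4) recovers $\partial$ from $\partial'$ and $\xi'\partial$. We also recover $w'=\xi\partial'-v$.

Let $\Phi$ be the composite of these maps for $n=1,\dots,d$, with independent parameters. Let $\Psi$ be the composite of the recovery maps. Choose the $G_j$ so that their common zero set is the complement of the open set where all $d$ choices are good.

If $\Lambda$ is not selfinjective, omit $w,\xi',\eta'$ and the third condition, and read $w'$ as $0$. $\Box$

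### 4.3 The proof of Theorem 1.1

It remains to produce good parameters, for all times, by a rational rule. We do this by letting their degrees grow faster than those of the states.

Take an integer $B$ greater than the degrees of all the $G_j$, and put $u(T)=(T,T^B,T^{B^2},\dots)$. Distinct monomials in $u$ occurring in $G_j$ become distinct powers of $T$. So if $G_j(z,-)\ne0$, then $G_j(z,u(T))$ is a non-zero polynomial in $T$.

Choose $t\in K$ transcendental over $K_0$. For a tuple $z$ with entries in $K_0(t)$, let $H(z)$ be the least integer such that $z=(f_1/f_0,f_2/f_0,\dots)$ with all $f_i\in K_0[t]$ of degree at most $H(z)$. Clearing denominators gives a constant $c\ge1$ with two properties:

* $H(\Phi(z,u(\tau)))\le c\,(H(z)+H(\tau))$ whenever the left side is defined;
* the tuple of coefficients of $G_j(z,u(T))$ has $H$ at most $c\,H(z)$.

If a non-zero $\tau\in K_0[t]$ is a root of a non-zero polynomial over $K_0[t]$, then it divides the lowest non-zero coefficient. Hence, for $\tau\in K_0[t]$,
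$$G_j(z,-)\ne0\ \text{ and }\ \deg\tau>c\,H(z)\quad\Longrightarrow\quad G_j(z,u(\tau))\ne0.\tag{5}$$

Fix an integer $E\ge c(c+1)$. Define $\tau_{-1}=0$, $\tau_0=t$ and $\tau_{k+1}=\tau_k^E+\tau_{k-1}$, so that $\deg\tau_k=E^k$. Let $z_0$ be the state with projection $\partial_1$ and all other coordinates zero, and put $z_{k+1}=\Phi(z_k,u(\tau_k))$.

We show by induction that $z_k$ is defined, that its projection has type $kd+1$, and that $c\,H(z_k)<E^k$. This holds for $k=0$, since $H(z_0)=0$. Suppose it holds for $k$. By (5) and Lemma 4.3, $z_{k+1}$ is defined and has the required type. Also
$$c\,H(z_{k+1})\le c\,\big(c\,H(z_k)+cE^k\big)<c(c+1)E^k\le E^{k+1}.$$

Thus $x_k=(z_k,\tau_{k-1},\tau_k)$ is an orbit of the rational map
$$(z,\sigma,\tau)\mapsto\big(\Phi(z,u(\tau)),\ \tau,\ \tau^E+\sigma\big).$$
Let $\pi$ be the projection to $\operatorname{Hom}(F_1,F_0)$. Then $\pi(x_k)$ has type $kd+1$, which proves (a). If $\Lambda$ is selfinjective, the orbit is reversed by
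$$(z,\sigma,\tau)\mapsto\big(\Psi(z,u(\sigma)),\ \tau-\sigma^E,\ \sigma\big),$$
which proves (c).

For $i\ge1$ we have $\operatorname{Ext}^{a+kd+i}(M,N)\cong\operatorname{Ext}^i(\operatorname{coker}\pi(x_k),N)$. On the set of maps $F_1\to F_0$ of a fixed rank, the cokernel is locally given by a morphism to a module variety, by fixing a vector space complement to the image. By (2), the condition $\dim\operatorname{Ext}^i(\operatorname{coker}\partial,N)\ge b$ is therefore closed on this set. This proves (b). $\Box$

### 4.4 The proof of Theorem 1.3

We include the short proof of the following result from [BGT2].

**Lemma 4.4.** *A return set which does not have density zero contains an infinite arithmetic progression.*

*Proof.* Shrinking the closed set $Z$, we may assume it is minimal such that its return set $J$ has positive upper Banach density. For some bound, the elements of $J$ whose distance to the next element is below this bound still have positive upper Banach density. Hence so does $J'=\{k\in J:k+e\in J\}$ for some $e\geq1$.

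By minimality, the $x_k$ with $k\in J'$ are dense in $Z$. The iterate $\varphi^e$ maps them into $Z$. By continuity it maps into $Z$ every point of $Z$ at which it is defined. So $k\in J$ implies $k+e\in J$. $\Box$

*Proof of Theorem 1.3.* (a) Dimensions of Ext groups do not change under field extension, so we may assume $K$ is uncountable. Take the orbit from Theorem 1.1. Among the closures of the sets $\{x_k:k\in I\}$, where $I$ is an infinite arithmetic progression, choose a minimal one $Y$, say for $I=k_0+e\mathbb N$. Replace $a$ by $a+k_0d$, replace $d$ by $ed$, and pass to the corresponding orbit of the $e$-th iterate. Now every infinite progression gives a dense subset of $Y$.

Fix $N$ and $i$. The set of $k$ for which $\dim\operatorname{Ext}^{a+kd+i}(M,N)$ exceeds its minimum is the return set of a closed set $Z$. Some $x_k$ lies outside $Z$, so $Z$ does not contain $Y$. The return set therefore contains no infinite progression, and it has density zero by Lemma 4.4. Letting $N$ run through the simple modules gives the statement about the $P_n$.

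(b) If $K$ is algebraic over $\mathbb F_p$, we use Alperin's counting argument [Al]. The algebra and the module are defined over a finite field, over which there are only finitely many modules of each dimension. So two syzygies of a bounded module are isomorphic, and its Betti numbers are eventually periodic. If $K$ is not algebraic over $\mathbb F_p$, apply Example 3.2.

(c) If $M$ is bounded, then $\dim\operatorname{Ext}^n(M,N)$ takes finitely many values. So Theorem 1.1(b) shows that 1 implies 2, and 2 clearly implies both 3 and 4. By Theorem 1.2(b) and (c), each of 3 and 4 implies that every set $\{k:f(x_k)=0\}$ is eventually periodic. Every return set is a finite intersection of such sets, which gives 1. For the restricted statements, use in addition Theorem 1.1(c) and the last sentence of Theorem 1.2. $\Box$

## References

[Al] J. L. Alperin, Periodicity in groups, *Illinois J. Math.* 21 (1977), 776–783.

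[ATV] M. Artin, J. Tate, M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, in *The Grothendieck Festschrift I*, Birkhäuser, 1990, 33–85.

[Av] L. L. Avramov, Infinite free resolutions, in *Six Lectures on Commutative Algebra*, Progr. Math. 166, Birkhäuser, 1998, 1–118.

[Be] C. H. Bennett, Logical reversibility of computation, *IBM J. Res. Develop.* 17 (1973), 525–532.

[BGT1] J. P. Bell, D. Ghioca, T. J. Tucker, The dynamical Mordell–Lang problem for étale maps, *Amer. J. Math.* 132 (2010), 1655–1675.

[BGT2] J. P. Bell, D. Ghioca, T. J. Tucker, The dynamical Mordell–Lang problem for Noetherian spaces, *Funct. Approx. Comment. Math.* 53 (2015), 313–328.

[BGT3] J. P. Bell, D. Ghioca, T. J. Tucker, *The Dynamical Mordell–Lang Conjecture*, Math. Surveys Monogr. 210, Amer. Math. Soc., 2016.

[CS] S. D. Cutkosky, V. Srinivas, On a problem of Zariski on dimensions of linear systems, *Ann. of Math.* 137 (1993), 531–559.

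[Ei] D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, *Trans. Amer. Math. Soc.* 260 (1980), 35–64.

[En] H. Enomoto, A counterexample to the periodicity conjecture for finite-dimensional algebras, arXiv:2609.09732.

[Er] K. Erdmann, Algebras with non-periodic bounded modules, arXiv:1601.07480.

[EHSST] K. Erdmann, M. Holloway, N. Snashall, Ø. Solberg, R. Taillefer, Support varieties for selfinjective algebras, *K-Theory* 33 (2004), 67–87.

[GP] V. N. Gasharov, I. V. Peeva, Boundedness versus periodicity over commutative local rings, *Trans. Amer. Math. Soc.* 320 (1990), 569–580.

[GZ] E. L. Green, D. Zacharia, Auslander–Reiten components containing modules with bounded Betti numbers, *Trans. Amer. Math. Soc.* 361 (2009), 4195–4214.

[JS] D. A. Jorgensen, L. M. Şega, Nonvanishing cohomology and classes of Gorenstein rings, *Adv. Math.* 188 (2004), 470–490.

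[Le] C. Lech, A note on recurring series, *Ark. Mat.* 2 (1953), 417–421.

[Mo] I. Mori, Co-point modules over Koszul algebras, *J. London Math. Soc.* 74 (2006), 639–656.

[Sch] R. Schulz, Boundedness and periodicity of modules over QF rings, *J. Algebra* 101 (1986), 450–469.

[Sm] S. P. Smith, Some finite dimensional algebras related to elliptic curves, *CMS Conf. Proc.* 19 (1996), 315–348.
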